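\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm, hyperref, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Jn}{J_\lambda^{new}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quaternionic multiplication for generalized Legendre curves by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deines, Fuselier, Long, Swisher and Tu related quaternionic multiplication on the abelian surfaces attached to generalized Legendre curves to the algebraicity of a quotient of Beta values. We give a short proof of their theorem that uses no period computations, Galois representations or transcendence theory. We also settle the families with complex multiplication, which have to be excluded from that theorem.
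\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized Legendre curve} is a cyclic cover of the projective line of the form
\[
C_\lambda^{[N;i,j,k]}:\ y^N=x^i(1-x)^j(1-\lambda x)^k,\qquad \lambda\in\C\setminus\{0,1\}.
\]
Its periods are hypergeometric functions of $\lambda$, and this connects its Jacobian with triangle groups and Shimura curves; see Wolfart \cite{Wolfart} and Archinard \cite{Archinard}. Throughout the paper,
\[
N\in\{3,4,6\},\qquad 1\le i,j,k<N,\qquad \gcd(N,i,j,k)=1,\qquad N\nmid i+j+k.
\]

Let $X_\lambda$ be the smooth projective model of the curve, let $\zeta=e^{2\pi\sqrt{-1}/N}$, and let $\sigma$ be the automorphism $(x,y)\mapsto(x,\zeta^{-1}y)$. The \emph{primitive part} $\Jn$ of the Jacobian of $X_\lambda$ is the identity component of the kernel of $\Phi_N(\sigma)$, where $\Phi_N$ is the $N$th cyclotomic polynomial. It is an abelian surface, complementary to the part of the Jacobian that comes from the curves $C_\lambda^{[n;i,j,k]}$ with $n\mid N$, $n<N$. We write $\End_0(\Jn)=\End(\Jn)\otimes\Q$. The surface has \emph{complex multiplication} (CM) if this algebra has a commutative semisimple subalgebra of dimension $4$. Finally, with $B(a,b)=\Gamma(a)\Gamma(b)/\Gamma(a+b)$, put
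\[
\beta=B\left(\frac{N-i}N,\frac{N-j}N\right)\Big/B\left(\frac kN,\frac{2N-i-j-k}N\right).
\]
Our aim is a simple proof of the following result.

\begin{theorem}[Deines, Fuselier, Long, Swisher, Tu {\cite[Theorem 1]{DFLST}}]\label{thm:1}
Assume that at least one member of the family $\Jn$ does not have CM. Then for each $\lambda\in\overline\Q\setminus\{0,1\}$, the algebra $\End_0(\Jn)$ contains a quaternion algebra over $\Q$ if and only if $\beta\in\overline\Q$.
\end{theorem}

As in \cite{DFLST}, the matrix algebra $M_2(\Q)$ counts as a quaternion algebra. The absence of CM belongs to the setting of \cite{DFLST}: it is presented in \S1 there as a consequence of $N\nmid i+j+k$ for generic $\lambda$, and it is assumed in the proof in \S4.1. We state it separately, in its weakest form, because it does not follow from $N\nmid i+j+k$, and the theorem is false without it (Example \ref{ex:cm}). We also prove the following version, which has no hypothesis on CM.

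\begin{theorem}\label{thm:2}
For each $\lambda\in\C\setminus\{0,1\}$ the following are equivalent:
\begin{enumerate}
\item[(a)] $N<i+j+k<2N$;
\item[(b)] $\beta\in\overline\Q$;
\item[(c)] $\End_0(\Jn)$ contains a quaternion algebra over $\Q$ that contains $\sigma$.
\end{enumerate}
When these conditions fail, $\Jn$ is isogenous to the square of the elliptic curve $\C/\Z[\zeta]$.
\end{theorem}

The only earlier proof of Theorem \ref{thm:1} that we know of is the original one. It computes the periods of $\Jn$, applies Euler's transformation, and invokes W\"ustholz's theorem on the space spanned by the periods of an abelian variety. A second argument in \cite{DFLST} for the necessity of $\beta\in\overline\Q$ uses Galois representations, hypergeometric functions over finite fields, and Yamamoto's theorem on Gauss sums. Our observation is that neither side of the equivalence has to be deduced from the other. The hypothesis of Theorem \ref{thm:1} forces (a), and (a) makes both sides true. One side is a computation with $2\times2$ matrices, and the other follows from the functional equations of $\Gamma$. Transcendence enters only for the CM families in Theorem \ref{thm:2}, through a classical theorem of Schneider on elliptic curves.

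Each step has a classical antecedent. Lemma \ref{lem:diff} is a case of the Chevalley--Weil formula \cite{CW}, which also appears in \cite{Archinard,DFLST,Wolfart}. The implication (a)$\Rightarrow$(b) is a case of the criterion of Koblitz and Ogus \cite{KO}. The closest earlier work is that of Shimura \cite[\S4]{Shimura}, who found that an abelian surface with an action of an imaginary quadratic field always has further endomorphisms; Propositions \ref{prop:cm} and \ref{prop:qm} are instances of his results. Bonfanti and van Geemen \cite{BvG} studied quaternionic multiplication on abelian surfaces with an automorphism of order $3$ or $4$. Petkova and Shiga \cite{PS}, and later Laga and Shnidman \cite{LS}, established it for the Prym surfaces of the curves $y^3=x^4+ax^2+b$. We use none of these results, since the cases we need have direct proofs of a few lines.

\section{Preliminaries}

\subsection{Notation}
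Define integers $s$ and $l$ by
\[
i+j+k+l=sN,\qquad 0<l<N.
\]
Then $s\in\{1,2,3\}$, and condition (a) says that $s=2$. For $a,b\in\C^\times$ we write $a\sim b$ when $a/b$ is algebraic.

\subsection{Holomorphic differentials on $X_\lambda$}

\begin{lemma}\label{lem:diff}
On $H^0(X_\lambda,\Omega^1)$, the eigenvalues $\zeta$ and $\bar\zeta$ of $\sigma^*$ have multiplicities $s-1$ and $3-s$ respectively.
\end{lemma}

\begin{proof}
The meromorphic differentials with eigenvalue $\zeta$ are the forms $f(x)\,dx/y$ with $f\in\C(x)$. Let $f\ne0$, and let $t$ be a local coordinate at a point of the $x$-line. Above that point the form is a unit times $t^\rho\,dt$ for some $\rho\in\Q$. Writing $t=z^e$, with $z$ a local coordinate on $X_\lambda$, we see that its order is the integer $e(\rho+1)-1$. So it is holomorphic there exactly when $\rho>-1$.

At a finite point, $\rho$ is the order of $f$ minus one of $0,\frac iN,\frac jN,\frac kN$. These numbers lie in $[0,1)$, so the conditions at the finite points say that $f$ is a polynomial. At infinity $\rho=\frac{i+j+k}N-\deg f-2$, so the condition there is $\deg f\le s-2$. This gives the multiplicity $s-1$.

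For $\bar\zeta$, replace $y$ by $x(1-x)(1-\lambda x)/y$. This changes $(i,j,k)$ to $(N-i,N-j,N-k)$ and $s$ to $4-s$, so the multiplicity is $3-s$.
\end{proof}

\subsection{The abelian surface $\Jn$}\label{ss:torus}
Write $\Jn=T/\Lambda$, where $T$ is the tangent space at the origin. The tangent space of the whole Jacobian is dual to $H^0(X_\lambda,\Omega^1)$, and $T$ is the kernel in it of $\Phi_N(\sigma)=(\sigma-\zeta)(\sigma-\bar\zeta)$. By Lemma \ref{lem:diff}, $T$ has dimension $2$. Moreover $\sigma$ acts on $T$ with the two eigenvalues $\zeta,\bar\zeta$ if $s=2$, and as one of the scalars $\zeta,\bar\zeta$ if $s\ne2$.

Let $L=\Q\Lambda$. It is a dense $\Q$-subspace of $T$ of dimension $4$, and hence has dimension $2$ over the field $K=\Q[\sigma]\simeq\Q(\zeta)$. We need two basic facts on complex abelian varieties \cite[Chapters 1, 2, 4]{BL}. First, $\End_0(\Jn)$ is the algebra of $\C$-linear maps of $T$ that send $L$ into $L$. Second, there is a polarization, that is, a positive definite Hermitian form $H$ on $T$ such that $E=\im H$ takes rational values on $L\times L$. Summing over the powers of $\sigma$, we may assume that $H$ is $\sigma$-invariant. When $\lambda$ is algebraic, the endomorphisms over $\C$ and over $\overline\Q$ are the same, so we work over $\C$.

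\subsection{The Gamma function and the Beta quotient}
Put $g(z)=\Gamma(z)/\sqrt\pi$. The translation, reflection and duplication formulas read
\[
g(z+1)=z\,g(z),\qquad g(z)g(1-z)=\frac1{\sin\pi z},\qquad g(z)g(z+\tfrac12)=2^{1-2z}g(2z).
\]
Define a positive number $\theta$ by $\theta=g(\frac14)^4$ if $N=4$, and $\theta=g(\frac13)^6$ if $N=3,6$.

\begin{lemma}\label{lem:beta}
We have $\beta\sim\theta^{\,s-2}$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:gamma}
g(z)\sim\theta^{\frac12-z}\qquad\text{for } z=\tfrac1N,\dots,\tfrac{N-1}N.
\end{equation}
This holds at $z=\frac12$ since $g(\frac12)=1$, and at $z=\frac14$ (for $N=4$) or $z=\frac13$ (for $N=3,6$) by definition. By reflection it passes from $z$ to $1-z$. That leaves only $z=\frac16$, where duplication gives $g(\frac16)\sim g(\frac13)/g(\frac23)\sim\theta^{1/3}$.

The two Beta values in $\beta$ have the same denominator $\Gamma(\frac{2N-i-j}N)$, and $\frac{2N-i-j-k}N$ differs from $\frac lN$ by an integer. Hence
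\[
\beta\sim\frac{g(1-\frac iN)\,g(1-\frac jN)}{g(\frac kN)\,g(\frac lN)}\sim\theta^{\frac{i+j+k+l}N-2}=\theta^{\,s-2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:1} and remarks}

\subsection{Endomorphisms of $\Jn$}
In this subsection $\lambda\in\C\setminus\{0,1\}$ is arbitrary.

\begin{prop}\label{prop:cm}
If $s\ne2$, then $\Jn$ is isogenous to $(\C/\Z[\zeta])^2$, and $\End_0(\Jn)\simeq M_2(K)$ has center $K$. In particular $\Jn$ has CM.
\end{prop}

\begin{proof}
Here $K$ acts on $T$ as the field of scalars $\Q(\zeta)$. A $K$-basis of $L$ therefore spans $T$ over $\C$, and it identifies the pair $(T,L)$ with $(\C^2,\Q(\zeta)^2)$. This gives the isogeny and the endomorphism algebra, which contains the quartic CM field $K(\sqrt2)$.
\end{proof}

\begin{prop}\label{prop:qm}
If $s=2$, then $\End_0(\Jn)$ contains an indefinite quaternion algebra over $\Q$ that contains $\sigma$.
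\end{prop}

\begin{proof}
Since $\sigma$ is unitary for $H$, there is an orthonormal basis of $T$ in which $\sigma=\operatorname{diag}(\zeta,\bar\zeta)$. Then $K$ consists of the matrices $\operatorname{diag}(\alpha,\bar\alpha)$ with $\alpha\in\Q(\zeta)$. For $v=(a,b)$ and $w=(c,d)$ we have
\begin{equation}\label{eq:E}
E(\sigma^nv,w)=\im\big(\zeta^na\bar c+\bar\zeta^{\,n}b\bar d\,\big)=\im\big(\zeta^n(a\bar c-\bar bd)\big).
\end{equation}
In particular the function $q(v)=E(\sigma v,v)=(|a|^2-|b|^2)\im\zeta$ takes rational values on $L$.

As $L$ is dense, we can choose $v=(a,b)\in L$ with $b\ne0$ and $q(v)\ne0$. The two $\Q$-linear equations $E(v,w)=E(\sigma v,w)=0$ have a nonzero solution $w=(c,d)$ in the $4$-dimensional space $L$. By \eqref{eq:E} they say that $a\bar c=\bar bd$. With $\mu=c/b$ this gives $w=(\mu b,\bar\mu a)$, so that $\mu\ne0$ and
\[
w=Uv,\qquad\text{where}\quad U=\begin{pmatrix}0&\mu\\ \bar\mu&0\end{pmatrix}.
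\]
Putting $r=|\mu|^2>0$, we have
\[
U\sigma=\sigma^{-1}U,\qquad U^2=r,\qquad q(w)=-r\,q(v).
\]
The last equation shows that $r\in\Q$. It also shows that $w\notin Kv$, because the values of $q$ on $Kv$ have the form $|\alpha|^2q(v)$. Thus $L=Kv\oplus Kw$. Now $UK=KU$, $Uv=w$ and $Uw=rv$. So $U$ sends $L$ into $L$, which means that $U\in\End_0(\Jn)$.

Finally, $I=\sigma-\sigma^{-1}$ generates $K$, anticommutes with $U$, and has square $D=(\zeta-\bar\zeta)^2\in\{-3,-4\}$. Therefore $I$ and $U$ generate the quaternion algebra $\big(\frac{D,\,r}{\Q}\big)$, which is indefinite since $r>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Some member of the family has no CM, so $s=2$ by Proposition \ref{prop:cm}. Then $\beta$ is algebraic by Lemma \ref{lem:beta}, and $\End_0(\Jn)$ contains a quaternion algebra for every $\lambda$ by Proposition \ref{prop:qm}. Both sides of the equivalence hold. \qed

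\subsection{Remarks}
The proof covers every fiber of the family, including those that have CM. It also makes no difference whether ``for each $\lambda$'' is read as governing the whole equivalence or only its left side.

The Schwarz triangle of the family has angles $\pi|N-i-j|/N$, $\pi|N-j-k|/N$ and $\pi|N-i-k|/N$; see \cite[\S2.3]{DFLST}. Their sum is at least $\pi|3N-2(i+j+k)|/N$, which exceeds $\pi$ when $s\ne2$. So the families attached to hyperbolic triangle groups, which motivated \cite{DFLST}, all have $s=2$.

\begin{example}
For $[N;i,j,k]=[6;4,3,1]$, the family attached to the triangle group $(3,6,6)$, we have $s=2$. Every fiber has quaternionic multiplication, and $\beta=g(\frac13)/\big(g(\frac16)g(\frac23)\big)=2^{-2/3}$.
\end{example}

\section{The CM cases}

It remains to prove Theorem \ref{thm:2}. The one missing fact is the transcendence of $\theta$, which is a known consequence of the following theorem \cite{Schneider}; see also \cite[\S3]{Waldschmidt}. We include the deduction.

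\begin{theorem}[Schneider]\label{thm:schneider}
Let $\Omega\subset\C$ be a lattice with algebraic invariants $g_2,g_3$. Let $\omega\in\Omega$ be nonzero, and let $\eta(\omega)$ be the corresponding quasi-period of the Weierstrass zeta function. Then $\eta(\omega)/\omega$ is transcendental.
\end{theorem}

\begin{lemma}\label{lem:theta}
The number $\theta$ is transcendental.
\end{lemma}

\begin{proof}
Since $\theta$ is the same for $N=3$ and $N=6$, we may assume that $N=4$ or $6$. Take $(g_2,g_3)=(4,0)$ or $(0,4)$ respectively, so that $\zeta\Omega=\Omega$. The substitution $u=t^{-2/N}$ and \eqref{eq:gamma} show that the real period is
\[
\omega=2\int_1^\infty\frac{du}{\sqrt{4u^3-g_2u-g_3}}=\frac2N\,B\Big(\frac1N,\frac12\Big)\sim\sqrt{\pi\theta}.
\]
By homogeneity, $\eta(\zeta\omega)=\bar\zeta\,\eta(\omega)$. Legendre's relation for the $\R$-independent periods $\omega$ and $\zeta\omega$ then says that $(\zeta-\bar\zeta)\,\omega\,\eta(\omega)$ is a nonzero integer multiple of $2\pi\sqrt{-1}$. Hence $\theta\sim\omega^2/\pi\sim\omega/\eta(\omega)$, and Theorem \ref{thm:schneider} applies.
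\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If $s=2$, then (b) and (c) hold by Lemma \ref{lem:beta} and Proposition \ref{prop:qm}. Suppose that $s\ne2$. Then $\beta\sim\theta^{\pm1}$ is transcendental by Lemmas \ref{lem:beta} and \ref{lem:theta}, so (b) fails. Proposition \ref{prop:cm} gives the isogeny and shows that $\sigma$ is central in $\End_0(\Jn)$. Since $\sigma\notin\Q$, while a quaternion algebra over $\Q$ has center $\Q$, condition (c) fails too.
\end{proof}

\begin{example}\label{ex:cm}
The family $y^4=x(1-x)(1-\lambda x)$ satisfies $N\nmid i+j+k$ and has $s=1$. For every $\lambda$, the surface $\Jn$ is isogenous to $(\C/\Z[\sqrt{-1}])^2$, as is well known (see \cite{HS}). Its endomorphism algebra $M_2(\Q(\sqrt{-1}))$ contains both $M_2(\Q)$ and the division algebra $\big(\frac{-1,\,3}{\Q}\big)$. On the other hand,
\[
\beta=\frac{B(\frac34,\frac34)}{B(\frac14,\frac54)}=\frac{8\pi^2}{\Gamma(\frac14)^4}=\frac8\theta
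\]
is transcendental. So the hypothesis on CM cannot be omitted from Theorem \ref{thm:1}.
\end{example}

The same reasoning applies whenever $s\ne2$. Thus the equivalence in Theorem \ref{thm:1} holds for every $\lambda$ when $N<i+j+k<2N$, and for no $\lambda$ otherwise. Up to permuting $i,j,k$ and replacing them by $N-i,N-j,N-k$, the families of the second kind are $[4;1,1,1]$, $[6;1,1,1]$, $[6;1,1,2]$, $[6;1,1,3]$ and $[6;1,2,2]$.

\end{document}
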